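\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\ileq}{\leqslant_\infty}
\newcommand{\nileq}{\nleqslant_\infty}
\newcommand{\ilt}{<_\infty}
\newcommand{\ieq}{\equiv_\infty}
\newcommand{\hp}{0^{\triangledown}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{A gap in the infinite time Turing degrees:\\ the failure of Sacks density for sets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The infinite time Turing machines (ITTMs) of Hamkins and Lewis can use a set of reals as an oracle, which gives a degree structure on sets of reals. In 2002, Hamkins asked whether the Sacks Density Theorem holds in this setting. We show that it does not. There are semi-decidable sets $A$ and $B$ with $\emptyset\ilt A\ilt B\ilt\hp$ such that every set of reals strictly below $B$ is reducible to $A$. Hence the Sacks Splitting Theorem fails as well. The proof rests on standard simulation techniques, also analysed by Bournez, Finkel and Girardot, and uses no priority argument. The same construction realizes every finite Boolean algebra as an interval of degrees, and shows that the first-order theory of the semi-decidable degrees is undecidable. Finally, we prove that density does hold at the bottom of the structure: there is no minimal semi-decidable degree.
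\end{abstract}

\section{Introduction}

An infinite time Turing machine (ITTM), as defined by Hamkins and Lewis in \cite{HL}, is a Turing machine that runs through ordinal time. Successor steps are the usual ones. At a limit stage the head returns to the first cell, the machine enters a special state, and each cell takes the $\limsup$ of its earlier values. Inputs and outputs are \emph{reals}, that is elements of ${}^\om2$. A set of reals is \emph{decidable} when some machine computes its characteristic function, and \emph{semi-decidable} when it is the set of inputs on which some machine halts.

Since these machines decide sets of reals, their natural oracles are sets of reals too.

\begin{definition}[\cite{HL}]
A machine with \emph{oracle} $B\subseteq{}^\om2$ has an additional tape, and may ask whether the real currently on this tape belongs to $B$. This real is called a \emph{query}. We write $A\ileq B$ when a machine with oracle $B$ computes the characteristic function of $A$. The associated equivalence relation and strict order are written $\ieq$ and $\ilt$. The equivalence classes are the \emph{degrees}, and a degree is \emph{semi-decidable} when it contains a semi-decidable set.
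\end{definition}

A single real can be used as an oracle through the set of its initial segments. This applies in particular to the halting problem $\hp$, the set of programs that halt on input $0$.

Two basic results on the classical computably enumerable degrees are due to Sacks. By the Splitting Theorem \cite{SacksSplit}, each nonzero one is the join of two smaller ones. By the Density Theorem \cite{SacksDense}, there is a third one strictly between any two that satisfy $\mathbf a<\mathbf b$. At the end of \cite{Hamkins}, under Question~2, Hamkins asks about the structure of the infinite time degrees and singles out one problem:
\begin{quote}
``does the Sacks Density Theorem, for example, hold in the supertask context for arbitrary sets of reals?''
\end{quote}
The question can be read as being about the semi-decidable degrees or about the degrees of all sets of reals. We give a negative answer under both readings.

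\subsection{Degrees of reals, degrees of sets and earlier work}

It matters that the question is about sets. Among the degrees of \emph{reals}, gaps have long been known. Hamkins and Lewis show in \cite{HLPost} that no real lies strictly between $0$ and $\hp$, and Welch constructs in \cite{WelchMin} degrees that are minimal among the degrees of reals. But a gap between reals may be filled by sets. Indeed, it is also shown in \cite{HLPost}, by adapting the Friedberg--Muchnik argument, that there are incomparable semi-decidable sets between $0$ and $\hp$.

This suggested that the classical theory might carry over to sets of reals. The furthest step in that direction that we know of is the thesis of Hegeman \cite{Hegeman}, which proves a splitting theorem and a thickness lemma for certain semi-decidable sets. Our results show that splitting into smaller degrees cannot be extended to all of them. The coarser reducibility in which arbitrary real parameters are allowed is studied by Welch in \cite{WelchPost}, and its behavior depends on the ambient set theory. Here there are no parameters and everything is proved in ZFC.

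Our top set $B$ is a semi-decidable singleton that is not decidable. The existence of such singletons is due to Carl, Schlicht and Welch \cite{CSW}. We need one with further properties. We obtain it by hiding the ``lost melody'' of \cite{HL} in a Cohen generic real, in the manner of Friedberg's jump inversion \cite{Friedberg}. The behavior of ITTMs on generic inputs has been studied by Carl and Schlicht \cite{CS1,CS2} and by Angl\`es d'Auriac and Monin \cite{AM}.

Similar simulation arguments appear in the article of Bournez, Finkel and Girardot \cite{BFG}, which does not deal with degrees. Building on Welch \cite{WelchLength}, they identify the properties of a limit rule that allow a machine to run, suspend and nest simulations. They then bound the length of computations by searching among the reals produced by a universal machine. We use their nested simulation in Proposition~\ref{prop:pairs}. A search with the universal machine, run next to a computation that has been deprived of its oracle, turns that computation into a total one. This gives a description of \emph{all} the sets reducible to $B$.

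\subsection{Results and plan of the article}

In Section~\ref{sec:universal} we recall the facts that we use and derive four tools by simulation. The section ends with the idea of the construction. In Section~\ref{sec:definitions} we build a generic real $x$ and introduce the class of \emph{tame} oracles attached to it.

Section~\ref{sec:gap} contains the main result, Theorem~\ref{thm:main}: there are semi-decidable sets $A\ilt B$ such that the sets strictly below $B$ are exactly those reducible to $A$. We then show that every finite Boolean algebra is an interval of degrees (Theorem~\ref{thm:boolean}) and that the theory of the semi-decidable degrees is undecidable (Theorem~\ref{thm:theory}).

In Section~\ref{sec:bottom} we prove Theorem~\ref{thm:bottom}, by which there is no minimal semi-decidable degree. So the set $A$ of the main theorem cannot be taken decidable.

\section{Searching and clocking with the universal machine}\label{sec:universal}

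We write $\pr{y,z}$ for the usual join of two reals and $(y)_i$ for the $i^{th}$ column of $y$. Thus a real is also a sequence of reals, whose \emph{terms} are its columns. When $c$ codes a well-order, $|c|$ is its order type. A \emph{snapshot} consists of the state, the head position and the tape contents. A machine \emph{accepts} when it halts with output $1$, and it is \emph{total} when it halts on every input. Machines have no oracle unless one is mentioned, and ``computable'' refers to ITTMs.

A real is \emph{$y$-writable} when it is the output of a halting computation on input $y$. It is \emph{$y$-accidentally writable} ($y$-a.w.) when it appears on a tape at some stage of some computation on input $y$. The same words apply to ordinals through their codes, and we omit $y$ when $y=0$. The supremum of the writable ordinals is $\lambda$.

For a finite binary string $\sigma$, $[\sigma]$ is the set of reals extending $\sigma$. A \emph{dense set} is a set of strings that is closed under extension and contains an extension of every string. For a sequence $G$ of dense sets, $[G]$ is the comeager set of the reals that have an initial segment in each term of $G$. If $G$ is writable, then every $[\sigma]\cap[G]$ contains a writable real.

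We use the following known results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:basic} (\cite{HL}) Every $\Pi^1_1$ set is decidable, and every $\Delta^1_1(y)$ real is $y$-writable. Given a program, an input and a code $c$, a machine can list the snapshots of the computation at the stages below $|c|$. The $y$-writable ordinals form an initial segment with no greatest element. The ordinal $\lambda$ is accidentally writable.
\item\label{F:loop} (\cite{HL}) Say that a computation is \emph{seen to be looping} at limit stages $\mu<\nu$ when these stages have the same snapshot and every cell holding $0$ at $\mu$ holds $0$ throughout $[\mu,\nu]$. The computation then repeats the segment $[\mu,\nu[$ forever. Every computation halts or is seen to be looping at countable stages.
\item\label{F:welch} (Welch \cite{WelchLength,WelchChar}) If a machine halts on input $y$, its halting time is $y$-writable.
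\item\label{F:melody} (\cite[Theorem 4.9]{HL} and its proof) There is a code $s$ for an ordinal $|s|\geqslant\lambda$ such that $\{s\}$ is decidable. In particular, $s$ is not writable.
\item\label{F:baire} (Effective Baire property, see \cite{Kechris}) For every $\Delta^1_1(y)$ set of reals $Y$ there are a set of strings $S$ and a sequence $G$ of dense sets, both $\Delta^1_1(y)$, such that $Y$ agrees on $[G]$ with $\bigcup_{\sigma\in S}[\sigma]$.
\item\label{F:kondo} (Novikov--Kond\^o--Addison, see \cite[4E]{Mos}) Every non-empty $\Pi^1_1$ set contains a real $v$ such that $\{v\}$ is $\Pi^1_1$.
\end{enumerate}

In the terminology of \cite{BFG}, the $\limsup$ rule is \emph{simulational}. This means that the limit value of a cell is a fixed function of the history of that cell, that this function preserves constant histories, and that it is unchanged by deleting an initial part of the history or by repeating its entries. As shown in \cite[Section 3]{BFG}, a machine can therefore start a simulation on a virtual tape at any stage, and keep it on hold for any ordinal time, without altering it. There is also a universal machine, which simulates all programs at once on its own input.

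The next three propositions are standard consequences. We prove them in the form that we need.

\begin{prop}[Search]\label{prop:search}
Let $R$ be decidable. There is a machine that halts on $y$ if and only if $\pr{y,z}\in R$ for some $y$-a.w.\ real $z$, and that then outputs such a $z$.
\end{prop}
\begin{proof}
Simulate the universal machine on $y$. After each simulated step, put it on hold and test the content $z$ of each simulated tape. Stop at the first success.
\end{proof}

\begin{prop}[Clock]\label{prop:clock}
For every machine $P$ there is a machine that halts on the same inputs, and that outputs on $y$ a code for an ordinal greater than the halting time of $P$ on $y$.
\end{prop}
\begin{proof}
The relation ``$c$ codes an ordinal and $P$ halts on $y$ in fewer than $|c|$ steps'' is decidable by \ref{F:basic}. If $P$ halts on $y$, it holds of some $y$-writable $c$ by \ref{F:welch}. Apply Proposition~\ref{prop:search}.
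\end{proof}

\begin{prop}[Pairs]\label{prop:pairs}
If $z_0$ and $z_1$ are $y$-a.w.\ and $f$ is a total computable function, then $f(z_0,z_1)$ is $y$-a.w.
\end{prop}
\begin{proof}
We use the nested simulation of \cite[Proposition 4.9]{BFG}. Let $z_0$ and $z_1$ appear for the first time at stages $\nu_0$ and $\nu_1$ in the computations of $P_0$ and $P_1$ on $y$. View these two computations as a single process, in which a machine that has halted keeps its last snapshot. The snapshot of this process at stage $\nu=\max(\nu_0,\nu_1)$ has not occurred earlier.

Now simulate the process. At each of its stages, put it on hold and run a fresh copy until that copy shows the same snapshot. At each stage of the fresh copy, write the values of $f$ on all pairs of tape contents taken from the two copies. When the first copy is at stage $\nu$, the second goes through every stage up to $\nu$, so $f(z_0,z_1)$ is written.
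\end{proof}

The fourth tool says that a total machine is fast on generic inputs. In substance it is known from the analysis of Cohen forcing over the constructible hierarchy \cite{CS1,CS2,AM}. We give a direct proof, in which one machine simulates another on all generic inputs at once.

\begin{prop}[Generic inputs]\label{prop:generic}
Let $z$ be a real and let $P$ halt on $\pr{z,w}$ for every $w$. There are a $z$-writable ordinal $\alpha$, a $z$-writable sequence $G$ of dense sets and an open set $O$ such that, for every $w\in[G]$, the machine $P$ halts on $\pr{z,w}$ in fewer than $\alpha$ steps, and accepts if and only if $w\in O$.
\end{prop}
\begin{proof}
Let $P'$ be a machine that never halts, that simulates $P$, and that changes a reserved \emph{signal cell} from $0$ to $1$, for good, when $P$ halts. Let $a$ range over the statements ``cell $i$ holds $0$'' (for the cells of all tapes), ``the head is at position $j$'' and ``the state is $q$''. For countable $\nu$, let $Z(\nu,a)$ be the set of $w$ such that $a$ holds at stage $\nu$ of the computation of $P'$ on $\pr{z,w}$. It is Borel, by induction on $\nu$. Define a table $t_\nu$ of bits by
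\[
t_\nu(\sigma,a)=0\iff Z(\nu,a)\text{ is comeager in }[\sigma].
\]
By the Baire property, $Z(\nu,a)$ differs by a meager set from $\bigcup\{[\sigma]: t_\nu(\sigma,a)=0\}$.

The table $t_0$ is arithmetic in $z$. Each $Z(\nu+1,a)$ is, effectively in $a$, a countable union of finite Boolean combinations of sets $Z(\nu,b)$. Modulo meager sets these operations are arithmetic on codes of open sets, and so is the test whether an open set is comeager in $[\sigma]$. Hence $t_{\nu+1}$ is obtained from $t_\nu$ by a fixed arithmetic operation.

For limit $\nu$, put $r_\nu(\sigma,a)=\limsup_{\delta<\nu}t_\delta(\sigma,a)$. If $a$ concerns a cell, then $Z(\nu,a)=\bigcup_{\beta<\nu}\bigcap_{\delta\in[\beta,\nu[}Z(\delta,a)$. A countable intersection is comeager in $[\sigma]$ exactly when each of its members is. Therefore
\begin{equation}\label{eq:limit}
Z(\nu,a)\ \text{ differs by a meager set from }\ \bigcup\{[\sigma]: r_\nu(\sigma,a)=0\}.
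\end{equation}
The head and the state are fixed at limit stages. So $t_\nu$ is obtained from $r_\nu$ by a fixed arithmetic operation.

Consider the following machine $M$ with input $z$. It keeps a table on a virtual tape and works in rounds. In round $\nu$ it clears its scratch space, computes $t_\nu$ there from the current table, and copies $t_\nu$ onto the table. It halts if $t_\nu$ shows that the signal cell holds $0$ only for a meager set of $w$. It recognizes limits of rounds by means of a cell that it turns on and off once in each round.

For this to be correct, the table must hold $r_\nu$ at the start of each limit round $\nu$. We check this by induction. Up to repetitions, the history of the entry $(\sigma,a)$ consists of the values $t_\delta(\sigma,a)$ for $\delta<\nu$, with $r_\delta(\sigma,a)$ inserted before $t_\delta(\sigma,a)$ at each limit $\delta$. Repetitions do not change the limit value. Neither do the insertions, because if $t_\delta(\sigma,a)=0$ for all $\delta\in[\beta,\nu[$, then $r_\delta(\sigma,a)=0$ for all limit $\delta$ with $\beta<\delta<\nu$.

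We claim that $M$ halts. Choose $\beta<\om_1$ such that every entry of $t_\delta$ that is eventually $0$ below $\om_1$ is $0$ from $\beta$ on. Each of the countably many other entries is $1$ unboundedly often below $\om_1$. So there are countable limit ordinals $\nu>\mu>\beta$ such that each of these other entries is $1$ cofinally below $\mu$ and cofinally below $\nu$. Then $r_\mu=r_\nu$, and $r_\mu(\sigma,a)=0$ implies $t_\delta(\sigma,a)=0$ for all $\delta\in[\mu,\nu]$. By \eqref{eq:limit}, for comeager many $w$ the computation of $P'$ on $\pr{z,w}$ is seen to be looping at $\mu<\nu$. For such $w$ the signal cell holds $1$ at stage $\mu$, since otherwise it would hold $0$ forever, whereas $P$ halts. So $M$ halts by round $\mu$.

Let $\rho$ be the last round of $M$ and let $\alpha=\rho+1$. The halting time of $M$ is at least $\rho$, so $\alpha$ has a $z$-writable code $c$ by \ref{F:welch} and \ref{F:basic}. Let $Y$ be the set of $w$ on which $P$ halts in fewer than $\alpha$ steps, and $Y_1$ the set of those on which it accepts in fewer than $\alpha$ steps. Both are $\Delta^1_1(z,c)$, and $Y$ is comeager. Apply \ref{F:baire} to both. The set of strings obtained for $Y$ becomes a dense set once closed under extension. Let $G$ list this dense set together with the two sequences obtained, and let $O$ be the open set obtained for $Y_1$. Then $G$ is $z$-writable by \ref{F:basic}, $[G]\subseteq Y$, and $Y_1$ agrees with $O$ on $[G]$.
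\end{proof}

We can now explain where a gap comes from. We shall hide the real $s$ of \ref{F:melody} in a generic real $x_0$. A search can recover $s$ from $x_0$, but by Proposition~\ref{prop:generic} no total machine runs long enough to do so. Now take a computation with oracle $\{x_0\}$ and answer ``no'' to all its queries. If $x_0$ is never queried, nothing changes. If it is, a search running alongside finds $s$, and $s$ can replace the oracle. So one of the two procedures halts.

The only possible errors occur on inputs $y$ for which the computation queries $x_0$ and halts before the search does. If a total machine can produce one such $y$ from $x_0$, then this single error is enough to recognize $x_0$. If not, all the errors can be corrected with one fixed oracle that is weaker than $\{x_0\}$.

\section{General definitions and conditions on oracles}\label{sec:definitions}

\subsection{A generic real with a hidden code}

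\begin{definition}[Total reducibility]
For reals $y$ and $z$, we write $y\preceq z$ when $y=f(z)$ for some \emph{total} computable function $f$.
\end{definition}

This relation is reflexive and transitive, and $y\preceq z$ implies that $y$ is $z$-writable.

\begin{definition}[Pattern]
A \emph{pattern} is an element $k$ of ${}^\om\{0,1,*\}$ with infinitely many occurrences of $*$, called \emph{holes}, in each column. For a real $t$, we let $k[t]$ be the real obtained by writing $t(0),t(1),\dots$ in the successive holes of each column of $k$.
\end{definition}

Thus $t$ can be read off any one column of $k[t]$ once $k$ is known.

\begin{prop}\label{prop:pattern}
There is a total computable function $\kappa$ such that, for every real $z$ and every code $c$ for an ordinal, $\kappa(z,c)$ is a pattern with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If some machine on input $z$ outputs a sequence $G$ of dense sets in fewer than $|c|$ steps, then $\kappa(z,c)[t]\in[G]$ for every real $t$.
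\item $\kappa(z,c)$ depends only on $z$ and on the set of programs that halt on $z$ in fewer than $|c|$ steps.
\end{enumerate}
\end{prop}
\begin{proof}
If $c$ is not a code for an ordinal, output $0$. Otherwise, let $D_{e,m}$ be the $m^{th}$ term of the output of program $e$ on $z$, provided that this program halts in fewer than $|c|$ steps and that this term is a dense set. In all other cases let $D_{e,m}$ be the set of all strings. These sets can be computed by \ref{F:basic}. Arrange them in a sequence $(D_n)_{n\in\om}$.

We build the pattern by finite extensions. At step $n$, the current finite pattern can be filled in finitely many ways. Treating these one after the other, append bits until every filling belongs to $D_n$. Then append enough holes to give a new one to each of the columns $0,\dots,n$. Every real obtained by filling the resulting pattern has an initial segment in each $D_n$.
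\end{proof}

\begin{definition}
Fix $s$ as in \ref{F:melody}. We put
\[
k=\kappa(0,s),\qquad x=k[s],\qquad x_i=(x)_i\quad(i\in\om).
\]
A set $X$ is \emph{$s$-decidable} when some machine halts on $\pr{s,y}$ for every $y$ and accepts exactly when $y\in X$.
\end{definition}

\begin{prop}\label{prop:x}~
\begin{enumerate}[label=(\alph*)]
\item The real $x$ is $s$-writable. The pattern $k$ is $\hp$-writable, and it is $y$-a.w.\ for every $y$.
\item Every decidable set containing $x$ is comeager in some $[\sigma]$ and contains a writable real.
\item If $i\notin\{j,l\}$, then $x_i\not\preceq\pr{x_j,x_l}$. In particular, $x_i\not\preceq x_j$ for $i\neq j$.
\item For each $i$, the set $\{y: y\preceq x_i\}$ is $s$-decidable.
\end{enumerate}
\end{prop}
\begin{proof}
By \ref{F:welch}, every halting time on input $0$ is below $\lambda\leqslant|s|$. So Proposition~\ref{prop:pattern} gives $x\in[G]$ for every writable sequence $G$ of dense sets. It also gives $k=\kappa(0,c)$ whenever $|c|\geqslant\lambda$.

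(a) The first assertion is clear. From $\hp$ we can write a code for the sum of the ordinals output by the halting programs, and this sum is at least $\lambda$. So $k$ is $\hp$-writable. A code for $\lambda$ is accidentally writable, hence $y$-a.w.\ for every $y$. By Proposition~\ref{prop:pairs}, so is $k$.

(b) Let $X\ni x$ be decidable. Apply Proposition~\ref{prop:generic}, with $z=0$, to a machine deciding whether $w\in X$. As $x\in[G]$, we have $x\in O$. Choose $[\sigma]\subseteq O$. Then $[\sigma]\cap[G]\subseteq X$, which gives both assertions.

(c) Suppose that $x_i=f(\pr{x_j,x_l})$ with $f$ total and computable. The set
\[
X=\{w:(w)_i=f(\pr{(w)_j,(w)_l})\}
\]
is decidable and contains $x$, so it is comeager in some $[\sigma]$. Flipping a fixed bit of column $i$ beyond the length of $\sigma$ is a homeomorphism of $[\sigma]$, and it maps $X\cap[\sigma]$ to a set disjoint from $X$. But two comeager subsets of $[\sigma]$ cannot be disjoint.

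(d) We claim that $y\preceq x_i$ if and only if some machine outputs $y$ on input $x_i$ in fewer than $\alpha$ steps, for some writable $\alpha$. If $P$ is total, apply Proposition~\ref{prop:generic} to the machine that, on $\pr{0,w}$, extracts $(w)_i$ and simulates $P$ on it. Since $x\in[G]$, the halting time of $P$ on $x_i$ is below a writable ordinal. Conversely, any machine becomes total when it is cut off after a writable number of steps, with output $0$ if it has not halted. This proves the claim.

Given $s$, we can write $x_i$ and, by running all programs on input $0$ along $s$, a list of codes for all the writable ordinals. Running every program on $x_i$ along each of these codes, we list the reals $y\preceq x_i$. It remains to compare the input with this list.
\end{proof}

\subsection{Tame oracles}

\begin{definition}[Marked reals and tame sets]
A real $z$ is \emph{marked} when $x_i\preceq z$ for some $i$. A set is \emph{tame} when it is $s$-decidable and all its elements are marked.
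\end{definition}

\begin{prop}\label{prop:W}
There is a machine $W$ that outputs $s$ whenever it halts, and that halts on $y$ whenever some marked real is $y$-a.w. In particular $W$ halts on every marked real, no marked real is writable, and every tame set is semi-decidable.
\end{prop}
\begin{proof}
As $\{s\}$ is decidable, Proposition~\ref{prop:search} gives a machine $W$ that halts on $y$, with output $s$, exactly when $s$ is $y$-a.w. Let $z$ be marked and $y$-a.w., say $x_i=g(z)$ with $g$ total and computable. Let $f(z',k')$ be the sequence of the bits of $g(z')$ at the holes of column $i$ of $k'$, and let it be $0$ if $k'$ is not a pattern. Then $f$ is total and computable, and $f(z,k)=s$. By Propositions~\ref{prop:x}(a) and~\ref{prop:pairs}, $s$ is $y$-a.w.

Every real $y$ is $y$-a.w., so $W$ halts on marked reals. If one of them were writable, $s$ would be writable. To semi-decide a tame set, run $W$ on the input and, if it halts, use $s$ to decide membership.
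\end{proof}

\begin{definition}[Covering]
A set $X$ \emph{covers} a set $E$ when there is a total computable function $q$ such that, for every $y\in E$, some term of $q(y)$ belongs to $X$.
\end{definition}

Nothing is required of $q(y)$ when $y\notin E$. For tame sets, this one-sided condition is nevertheless enough to give a reduction.

\begin{prop}\label{prop:cover}
If $E$ and $X$ are tame and $X$ covers $E$, then $E\ileq X$.
\end{prop}
\begin{proof}
On input $y$, query every term of $q(y)$. If none is in $X$, then $y\notin E$. If one is, it is marked. Run $W$ on it to obtain $s$, and use $s$ to decide whether $y\in E$.
\end{proof}

\begin{remark}\label{rmk:union}
A set covers each of its subsets, so $E\ileq X$ whenever $E\subseteq X$ are both tame. Hence a finite union of tame sets is tame, and its degree is the join of their degrees.
\end{remark}

\section{A gap in the degrees of sets of reals}\label{sec:gap}

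A degree $\mathbf b$ is a \emph{strong minimal cover} of $\mathbf a$ when the degrees strictly below $\mathbf b$ are exactly those below or equal to $\mathbf a$. For $i\in\om$, let
\[
A_i=\{\pr{x_i,y}: y\not\preceq x_i\}.
\]
By Proposition~\ref{prop:x}(a) and (d), the sets $\{x_i\}$ and $A_i$ are tame. The main result is that the degree of the first is a strong minimal cover of the degree of the second.

\begin{theorem}\label{thm:main}
Let $i\in\om$, $A=A_i$ and $B=\{x_i\}$. Then $A$ and $B$ are semi-decidable,
\[
\emptyset\ilt A\ilt B\ilt\hp,
\]
and every set of reals $C\ileq B$ satisfies either $C\ileq A$ or $C\ieq B$.
\end{theorem}

The proof has two steps. The first is a converse to Proposition~\ref{prop:cover}: up to a decidable set, every reduction to a tame set is a covering.

\begin{prop}\label{prop:normal}
Let $X$ be tame and let $C\ileq X$ be any set of reals. There is a tame set $E$, covered by $X$, such that the symmetric difference $C\mathbin{\triangle}E$ is decidable. In particular $C\ieq E$, and the degree of $C$ is semi-decidable.
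\end{prop}
\begin{proof}
Let $\Phi$ be a program that decides $C$ with oracle $X$. Since $X$ is $s$-decidable, so is $C$. Write $\Phi^\emptyset$ for the same program run with every query answered ``no''. This is a machine without oracle, and it need not be total.

Consider the following machine $\Psi$. On input $y$, it simulates $W$ and $\Phi^\emptyset$ on $y$ side by side until one of them halts. If $W$ has halted, $\Psi$ uses $s$ to accept exactly when $y\in C$. Otherwise $\Psi$ accepts if $\Phi^\emptyset$ accepted, and rejects if not.

We claim that $\Psi$ is total. Suppose that $W$ does not halt on $y$. By Proposition~\ref{prop:W}, no marked real is $y$-a.w. The queries of $\Phi^\emptyset$ on $y$ are $y$-a.w., so none of them is in $X$. By induction on the stages, the computations of $\Phi^\emptyset$ and $\Phi^X$ on $y$ coincide. The second halts, so the first does too.

Let $C'$ be the set decided by $\Psi$ and let $E=C\mathbin{\triangle}C'$. Then $E$ is $s$-decidable and $C\mathbin{\triangle}E=C'$ is decidable. By Proposition~\ref{prop:clock}, a total computable function gives a code $c(y)$ for an ordinal above the halting time of $\Psi$ on $y$. Let $q(y)$ list the contents of the oracle tape at the stages below $|c(y)|$ of the computation of $\Phi^\emptyset$ on $y$. By \ref{F:basic}, $q$ is total and computable.

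Let $y\in E$. Then $\Psi$ answers wrongly on $y$. So it did not use $s$: it saw $\Phi^\emptyset$ halt, with an outcome different from that of $\Phi^X$. Hence some query of this computation of $\Phi^\emptyset$ lies in $X$, and this query is a term of $q(y)$. Thus $X$ covers $E$. Moreover this term is marked and is $\preceq y$, so $y$ is marked. Therefore $E$ is tame.
\end{proof}

The second step determines which singletons a tame set decides.

\begin{prop}\label{prop:single}
Let $y\preceq x$ be marked and let $X$ be tame. Then $\{y\}\ileq X$ if and only if $z\preceq y$ for some $z\in X$.
\end{prop}
\begin{proof}
The real $y$ is $s$-writable, so $\{y\}$ is tame. If some $z\in X$ satisfies $z\preceq y$, then $X$ covers $\{y\}$ and Proposition~\ref{prop:cover} applies.

Conversely, suppose that $\{y\}\ileq X$. Let $E$ be given by Proposition~\ref{prop:normal}, so that $C'=\{y\}\mathbin{\triangle}E$ is decidable. All elements of $C'$ are marked. Write $y=f(x)$ with $f$ total and computable. If $y\in C'$, then the decidable set $f^{-1}(C')$ contains $x$, so it contains a writable real $w$ by Proposition~\ref{prop:x}(b). Then $f(w)$ is both writable and marked, which contradicts Proposition~\ref{prop:W}. Hence $y\notin C'$, that is $y\in E$. Since $X$ covers $E$, some element of $X$ is $\preceq y$.
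\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $A$ and $B$ are tame, hence semi-decidable. The first projection shows that $B$ covers $A$, so $A\ileq B$. No element $\pr{x_i,y}$ of $A$ is $\preceq x_i$, since this would give $y\preceq x_i$. So $B\nileq A$ by Proposition~\ref{prop:single}.

Let $C\ileq B$. By Proposition~\ref{prop:normal}, $C\ieq E$ for a tame set $E$ that $B$ covers through some function $q$. We distinguish two cases.
\begin{itemize}[label={--}]
\item Some $y\in E$ satisfies $y\preceq x_i$. Then $B\ileq E$ by Proposition~\ref{prop:single}, so $C\ieq B$.
\item No $y\in E$ satisfies $y\preceq x_i$. Let $q'(y)$ be the sequence of the pairs $\pr{(q(y))_m,y}$ for $m\in\om$. If $y\in E$, one of these pairs is $\pr{x_i,y}$, which is in $A$. So $A$ covers $E$, and $C\ileq A$ by Proposition~\ref{prop:cover}.
\end{itemize}

It remains to locate $A$ and $B$. Fix $j\neq i$. The real $\pr{x_i,x_j}$ belongs to $A$ by Proposition~\ref{prop:x}(c). By Proposition~\ref{prop:single}, its singleton is reducible to $A$ but not to the tame set $\emptyset$. So $A$ is not decidable.

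With oracle $\hp$ we can write $k$. A real equals $x_i$ exactly when it agrees with column $i$ of $k$ outside the holes and its bits at the holes spell $s$. Since $\{s\}$ is decidable, this shows that $B\ileq\hp$. In the same way $\{x_j\}\ileq\hp$, whereas $\{x_j\}\nileq B$ by Propositions~\ref{prop:x}(c) and~\ref{prop:single}. Hence $B\ilt\hp$.
\end{proof}

This answers Hamkins' question.

\begin{cor}
Neither the semi-decidable degrees nor the degrees of all sets of reals are densely ordered, even between $0$ and $\hp$. Moreover, there is a nonzero semi-decidable degree that is not the join of two smaller degrees.
\end{cor}
\begin{proof}
No set lies strictly between $A$ and $B$. The join of two sets strictly below $B$ is reducible to $A$.
\end{proof}

By using several columns of $x$ together we obtain larger configurations. For $n\geqslant1$, let $B_n=\{x_0,\dots,x_{n-1}\}$. This set is tame and reducible to $\hp$. By Proposition~\ref{prop:normal}, every degree below its degree is semi-decidable.

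\begin{theorem}\label{thm:boolean}
Every finite Boolean algebra is isomorphic to a closed interval of the degrees of sets of reals that consists of semi-decidable degrees below $\hp$.
\end{theorem}
\begin{proof}
Let $n\geqslant 1$. For $U\subseteq n=\{0,\dots,n-1\}$, consider the tame set
\[
X_U=\{x_i: i\in U\}\cup\bigcup_{i<n}A_i .
\]
By Remark~\ref{rmk:union} and Theorem~\ref{thm:main}, $X_n\ieq B_n$, and $U\subseteq V$ implies $X_U\ileq X_V$.

Suppose that $i\in U\setminus V$. No element of $A_i$ is $\preceq x_i$. For $j\neq i$, no element of $A_j\cup\{x_j\}$ is $\preceq x_i$ either, because $x_j\not\preceq x_i$. By Proposition~\ref{prop:single}, $\{x_i\}$ is reducible to $X_U$ but not to $X_V$. Hence $X_U\ileq X_V$ if and only if $U\subseteq V$.

Now let $X_\emptyset\ileq C\ileq B_n$. Take a tame $E\ieq C$ that $B_n$ covers through $q$, and put
\[
U=\{i<n: y\preceq x_i\text{ for some }y\in E\}.
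\]
By Proposition~\ref{prop:single}, $\{x_i\}\ileq C$ for each $i\in U$, so $X_U\ileq C$. Conversely, let $y\in E$ and let $x_i$, with $i<n$, be a term of $q(y)$. If $i\in U$, then $x_i\in X_U$. If $i\notin U$, then $y\not\preceq x_i$ and so $\pr{x_i,y}\in X_U$. Thus $X_U$ covers $E$, through the function that lists all the reals $(q(y))_m$ and $\pr{(q(y))_m,y}$. Therefore $C\ieq X_U$, and the interval from $X_\emptyset$ to $X_n$ is isomorphic to the power set of $n$.
\end{proof}

To code graphs in the degrees, we need two more facts about the sets below $B_n$.

\begin{prop}\label{prop:lattice}~
\begin{enumerate}[label=(\alph*)]
\item The degree of any $C\ileq B_n$ is the join of the degrees of some sets $E_i\ileq\{x_i\}$, for $i<n$.
\item For $i\neq j$, the degree of $\{\pr{x_i,x_j}\}$ is the greatest lower bound of the degrees of $\{x_i\}$ and $\{x_j\}$.
\end{enumerate}
\end{prop}
\begin{proof}
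(a) Take a tame $E\ieq C$ that $B_n$ covers through $q$. Let $E_i$ be the set of $y\in E$ such that $x_i$ is a term of $q(y)$. It is tame and covered by $\{x_i\}$, and $E=\bigcup_{i<n}E_i$. Apply Proposition~\ref{prop:cover} and Remark~\ref{rmk:union}.

(b) It is a lower bound by Proposition~\ref{prop:single}. Let $C$ be reducible to both $\{x_i\}$ and $\{x_j\}$. Proposition~\ref{prop:normal} gives tame sets $E$ and $F$, covered by $\{x_i\}$ and $\{x_j\}$ through functions $q$ and $r$ respectively, each of which differs from $C$ by a decidable set. Then $E\mathbin{\triangle}F$ is tame and decidable. So its tame subset $E\setminus F$ is decidable by Remark~\ref{rmk:union}. The tame set $E\cap F$ is covered by $\{\pr{x_i,x_j}\}$, through the list of all the pairs $\pr{(q(y))_m,(r(y))_l}$. Hence $C\ieq E\ileq\{\pr{x_i,x_j}\}$.
\end{proof}

In the next statement, undecidability is meant in the classical sense.

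\begin{theorem}\label{thm:theory}
The first-order theories of the following partial orders are undecidable: the semi-decidable degrees, the degrees of all sets of reals, and the restriction of either to the degrees below $\hp$.
\end{theorem}
\begin{proof}
In any of these partial orders, two parameters $\mathbf b$ and $\mathbf e$ define a graph by the following first-order conditions. The vertices are the maximal elements among the degrees $\leqslant\mathbf b$ that are a strong minimal cover of some degree. Two distinct vertices are adjacent when all their common lower bounds are $\leqslant\mathbf e$.

Let $H$ be a graph on $\{0,\dots,n-1\}$, with $n\geqslant1$. Let $\mathbf b$ be the degree of $B_n$, and let $\mathbf e\leqslant\mathbf b$ be the degree of the tame set
\[
\{\pr{x_i,x_j}: i<j\text{ and }\{i,j\}\text{ is an edge of }H\}.
\]
All four partial orders contain every degree below $\mathbf b$, so the graph defined by these parameters is the same in each. We check that it is isomorphic to $H$.

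Let $\mathbf v_i$ be the degree of $\{x_i\}$. These degrees are strong minimal covers by Theorem~\ref{thm:main}, and they are pairwise incomparable by Propositions~\ref{prop:x}(c) and~\ref{prop:single}. A strong minimal cover is not a finite join of smaller degrees. So by Proposition~\ref{prop:lattice}(a), any strong minimal cover below $\mathbf b$ is below some $\mathbf v_i$ with $i<n$. The vertices are therefore $\mathbf v_0,\dots,\mathbf v_{n-1}$.

By Propositions~\ref{prop:lattice}(b) and~\ref{prop:single}, two distinct vertices $\mathbf v_i$ and $\mathbf v_j$ are adjacent if and only if $\pr{x_l,x_m}\preceq\pr{x_i,x_j}$ for some edge $\{l,m\}$ of $H$. By Proposition~\ref{prop:x}(c), this holds exactly when $\{i,j\}$ is an edge.

For a sentence $\varphi$ about graphs, let $\varphi^*$ say that every non-empty graph defined in this way by two parameters satisfies $\varphi$. If $\varphi$ holds in all graphs, then $\varphi^*$ is true. If $\varphi$ fails in some finite graph, then $\varphi^*$ is false. By a theorem of Lavrov (see \cite{ELTT}), no recursive set separates the sentences true in all graphs from those false in some finite graph. So none of the four theories is recursive.
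\end{proof}

\section{No gap at the bottom}\label{sec:bottom}

The set $A$ of Theorem~\ref{thm:main} is not decidable. We now show that this cannot be avoided: the Density Theorem is true when the lower degree is $0$.

\begin{theorem}\label{thm:bottom}
For every semi-decidable set $B$ that is not decidable, there is a semi-decidable set $C$ such that $\emptyset\ilt C\ilt B$.
\end{theorem}

The set $C$ will be a padded copy of $B$, as in the padding proof of Ladner's theorem \cite{Ladner} in complexity theory. Here the padding must be generic enough to be of no help to a total machine, and complex enough to be out of reach of the reductions that we want to defeat.

Let $Q$ be a machine that halts exactly on $B$. For $z\in B$, let $c(z)$ be the code given by Proposition~\ref{prop:clock} for $Q$. Let $K$ be a machine that halts exactly on $B$, with output $K(z)=\kappa(z,c(z))$. For a real $t$, put
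\[
C_t=\{\pr{z,K(z)[t]}: z\in B\}.
\]

\begin{prop}\label{prop:Ct}
If $\{t\}$ is decidable, then $C_t$ is semi-decidable and $\emptyset\ilt C_t\ileq B$.
\end{prop}
\begin{proof}
Once $z\in B$ is known, we can decide whether $\pr{z,w}\in C_t$. Indeed, we compute $K(z)$, read the real $t'$ written in $w$ at the holes of the first column, and check that $t'=t$ and $w=K(z)[t']$. So $C_t$ is semi-decidable and reducible to $B$.

Suppose that a machine $P$ decides $C_t$. Consider the following relation between $z$ and $\pr{d,G}$: the real $d$ codes an ordinal, $G$ is a sequence of dense sets, and $P$ rejects $\pr{z,w}$ in fewer than $|d|$ steps for every $w\in[G]$. This relation is $\Pi^1_1$, hence decidable. For each $z$, the machine $P$ accepts $\pr{z,w}$ for at most one $w$, so the open set given by Proposition~\ref{prop:generic} is empty. The relation thus holds of some $z$-writable pair $\pr{d,G}$. By Proposition~\ref{prop:search}, there is a total machine $R$ that outputs on $z$ a sequence $G_z$ of dense sets such that $\pr{z,w}\notin C_t$ for all $w\in[G_z]$.

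Let $z\in B$. If $R$ halted on $z$ in fewer than $|c(z)|$ steps, Proposition~\ref{prop:pattern} would give $K(z)[t]\in[G_z]$, although $\pr{z,K(z)[t]}\in C_t$. Hence $Q$ halts on $z$ before $R$ does. So we can decide $B$ by simulating $Q$ and $R$ step for step until $R$ halts. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:avoid}
There is a real $t$ such that $\{t\}$ is decidable and $B\nileq C_t$.
\end{prop}
\begin{proof}
A \emph{record} of a computation is a real that codes a well-order and the successive snapshots along it, up to a stage at which the computation halts or is seen to be looping. Being a record of a given program on a given input is a $\Pi^1_1$ property. By \ref{F:loop}, every computation has a record, and a record contains every snapshot of the computation.

Let $(\Phi_e)_{e\in\om}$ list the oracle programs. Let $S$ be the set of reals $v$ such that, for every $e$, the column $(v)_e$ codes:
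\begin{itemize}[label={--}]
\item a real $y_e$, together with records of $Q$ and of $\Phi_e^\emptyset$ on $y_e$ which show that $\Phi_e^\emptyset$ does not halt on $y_e$ with the correct answer to ``$y_e\in B$?'';
\item for each query $\pr{z,w}$ in the second record, a record of $K$ on $z$.
\end{itemize}
The set $S$ is $\Pi^1_1$. It is non-empty, because no $\Phi_e^\emptyset$ decides $B$. By \ref{F:kondo}, choose $v\in S$ such that $\{v\}$ is $\Pi^1_1$. Let $t=\pr{v,v'}$, where $v'$ is the classical Turing jump of $v$. Then $\{t\}$ is $\Pi^1_1$, hence decidable, and $t$ is not Turing reducible to $v$.

Suppose that a query $\pr{z,w}$ of $\Phi_e^\emptyset$ on $y_e$ belongs to $C_t$. Then $z\in B$ and $w=K(z)[t]$. Both $w$ and $K(z)$ can be read from records coded in $v$. So $t$ is Turing reducible to $v$, which is false. Hence no such query is in $C_t$, and the computations of $\Phi_e^{C_t}$ and $\Phi_e^\emptyset$ on $y_e$ coincide. It follows that no $\Phi_e^{C_t}$ decides $B$.
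\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bottom}]
Take $t$ as in Proposition~\ref{prop:avoid} and let $C=C_t$. By Proposition~\ref{prop:Ct}, $C$ is semi-decidable and $\emptyset\ilt C\ilt B$.
\end{proof}

\section{Conclusion}

We started from Hamkins' question whether the Sacks Density Theorem holds for the infinite time degrees of sets of reals. Theorem~\ref{thm:main} shows that it fails, together with the Splitting Theorem, inside the very interval in which Post's problem was solved. Theorem~\ref{thm:bottom} shows that it survives for semi-decidable degrees when the lower degree is $0$. Both results come from the same feature of the model: a search through the accidentally writable reals can extract from a real some information that no total machine can extract from it.

Several questions remain. We do not know whether there is a minimal degree among all sets of reals; by Theorem~\ref{thm:bottom}, it could not be semi-decidable. Nor do we know whether there is a maximal incomplete semi-decidable degree, or whether the theory of the semi-decidable degrees interprets true arithmetic. Finally, most of our constructions use the limit rule only through simulations, but the proof of Proposition~\ref{prop:generic} uses its particular form. Proving an analogue of that proposition seems to be the main step needed to extend Theorem~\ref{thm:main} to the simulational $\Gamma$-machines of \cite{BFG}.

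\begin{thebibliography}{99}

\bibitem{AM} P.-E. Angl\`es d'Auriac and B. Monin. Genericity and randomness with ITTMs. \emph{Journal of Symbolic Logic} 84, 2019.

\bibitem{BFG} O. Bournez, O. Finkel and J. Girardot. Toward higher-order infinite time Turing machines: simulational $\Gamma$-machines. arXiv:2509.00163, 2025.

\bibitem{CS1} M. Carl and P. Schlicht. Infinite computations with random oracles. \emph{Notre Dame Journal of Formal Logic} 58, 2017. arXiv:1307.0160.

\bibitem{CS2} M. Carl and P. Schlicht. Randomness via infinite computation and effective descriptive set theory. \emph{Journal of Symbolic Logic} 83, 2018. arXiv:1612.02982.

\bibitem{CSW} M. Carl, P. Schlicht and P. Welch. Decision times of infinite computations. \emph{Notre Dame Journal of Formal Logic} 63, 2022. arXiv:2011.04942.

\bibitem{ELTT} Yu. L. Ershov, I. A. Lavrov, A. D. Taimanov and M. A. Taitslin. Elementary theories. \emph{Russian Mathematical Surveys} 20, 1965.

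\bibitem{Friedberg} R. M. Friedberg. A criterion for completeness of degrees of unsolvability. \emph{Journal of Symbolic Logic} 22, 1957.

\bibitem{Hamkins} J. D. Hamkins. Supertask computation. In \emph{Classical and New Paradigms of Computation and their Complexity Hierarchies}, Kluwer, 2004. arXiv:math/0212049, 2002.

\bibitem{HL} J. D. Hamkins and A. Lewis. Infinite time Turing machines. \emph{Journal of Symbolic Logic} 65:567--604, 2000.

\bibitem{HLPost} J. D. Hamkins and A. Lewis. Post's problem for supertasks has both positive and negative solutions. \emph{Archive for Mathematical Logic} 41:507--523, 2002.

\bibitem{Hegeman} S. Hegeman. \emph{Priority arguments in transfinite computability theory}. MSc thesis, Universiteit van Amsterdam, 2023.

\bibitem{Kechris} A. S. Kechris. Measure and category in effective descriptive set theory. \emph{Annals of Mathematical Logic} 5, 1973.

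\bibitem{Ladner} R. E. Ladner. On the structure of polynomial time reducibility. \emph{Journal of the ACM} 22, 1975.

\bibitem{Mos} Y. N. Moschovakis. \emph{Descriptive Set Theory}, second edition. American Mathematical Society, 2009.

\bibitem{SacksSplit} G. E. Sacks. On the degrees less than $0'$. \emph{Annals of Mathematics} 77, 1963.

\bibitem{SacksDense} G. E. Sacks. The recursively enumerable degrees are dense. \emph{Annals of Mathematics} 80, 1964.

\bibitem{WelchMin} P. D. Welch. Minimality arguments for infinite time Turing degrees. In \emph{Sets and Proofs}, London Mathematical Society Lecture Note Series 258, 425--436, 1999.

\bibitem{WelchLength} P. D. Welch. The length of infinite time Turing machine computations. \emph{Bulletin of the London Mathematical Society} 32:129--136, 2000.

\bibitem{WelchPost} P. D. Welch. Post's and other problems of supertasks of higher type. In \emph{Classical and New Paradigms of Computation and their Complexity Hierarchies}, Kluwer, 2004.

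\bibitem{WelchChar} P. D. Welch. Characteristics of discrete transfinite time Turing machine models: halting times, stabilization times, and normal form theorems. \emph{Theoretical Computer Science} 410, 2009.

\end{thebibliography}

\end{document}
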